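# A short proof of semiparametric efficiency for histogram estimators of mixture weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gassiat, Rousseau and Vernet proved that, in a nonparametric mixture of product distributions, slowly refined histograms give an efficient maximum likelihood estimator of the weights and a semiparametric Bernstein–von Mises theorem. We give a short, self-contained proof under weaker hypotheses. One elementary identity shows both that the Fisher information is invertible and that the efficient scores of the histogram models converge. The proof needs no Kruskal theorem, no spectral estimator, no minimax bound and no limit of tangent spaces.

## 1. The theorem

Write $Qh=\int h\,dQ$. Fix $k\ge2$. The indices $j,l$ run over $1,\dots,k$, and $c,d$ run over $1,2,3$. The observations $X_1,X_2,\dots\in[0,1]^3$ are i.i.d. with law
$$P=\sum_j\theta_j^\star P_j,\qquad P_j=P_{j1}\otimes P_{j2}\otimes P_{j3},$$
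where $P_{jc}$ has an unknown Lebesgue density $f_{jc}$. The parameter of interest is $\theta=(\theta_1,\dots,\theta_{k-1})$, with $\theta_k=1-\sum_{j<k}\theta_j$.

**The efficient score.** Let $H=L^2(P)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Put $r_j=dP_j/dP\le1/\theta_j^\star$. The score for $\theta$ is $S=(r_j-r_k)_{j<k}$. The nuisance scores are spanned by the functions
$$r_j(x)h(x_c),\qquad h\in L^2(P_{jc}),\quad P_{jc}h=0.$$
Let $V\subset H$ be their orthogonal complement. The efficient score $\tilde\psi$ is the coordinatewise orthogonal projection of $S$ on $V$. The efficient information is $\tilde J=P[\tilde\psi\tilde\psi^T]$.

**The histogram models.** For $M$ in an infinite subset of $\mathbb N$, let $\mathcal I_M$ be a partition of $[0,1]$ into bins $I_1,\dots,I_M$. A *step function* is a function constant on each bin. Let $H_M\subset H$ consist of the functions constant on each cell $I_{m_1}\times I_{m_2}\times I_{m_3}$.

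Model $M$ replaces each $f_{jc}$ by a histogram with an arbitrary probability vector $\omega_{jc}$ of bin masses. Its parameter is $\eta=(\theta,\omega)$, with the last entry of each probability vector omitted. Up to a factor free of $\eta$, its likelihood is multinomial with cell probabilities
$$p_\eta(m_1,m_2,m_3)=\sum_j\theta_j\prod_c\omega_{jc}(m_c).$$
These are the true cell probabilities at $\eta^\star=(\theta^\star,\omega^\star)$, where $\omega^\star_{jc}(m)=P_{jc}(I_m)$.

**Labels.** A permutation $\sigma$ of the labels $j$ leaves the likelihood unchanged, so all conclusions hold up to label switching. To *relabel* $\eta$ is to replace it by the point $\sigma\eta$ nearest to $\eta^\star$, with ties broken by a fixed order on the permutations. Let $\hat\theta_{n,M}$ be the $\theta$-part of any relabelled maximum likelihood estimator. Given a prior $\Pi_M$, let $\Gamma_{n,M}$ be the posterior law of $\sqrt n(\theta-\theta^\star)$ after relabelling.

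**Hypotheses.**

- **(H1)** All $\theta_j^\star>0$, and for each $c$ the laws $P_{1c},\dots,P_{kc}$ are linearly independent.
- **(H2)** All $f_{jc}>0$ almost everywhere, and $\kappa:=\max_{j,l,c}\int f_{jc}^2/f_{lc}<\infty$.
- **(H3)** The bins are intervals with nonempty interior, and their maximal length tends to $0$ as $M\to\infty$.
- **(P)** Near each point $\sigma\eta^\star$, the prior $\Pi_M$ has a density that is continuous at that point. The density is positive at $\eta^\star$.

**Theorem.** *Assume (H1)–(H3). Then $\tilde J$ is invertible. Put*
$$W_n=\frac{\tilde J^{-1}}{\sqrt n}\sum_{i=1}^n\tilde\psi(X_i).$$

1. *There is a sequence $\bar M_n\to\infty$ such that, for every deterministic $M_n\to\infty$ with $M_n\le\bar M_n$,*
$$\sqrt n(\hat\theta_{n,M_n}-\theta^\star)=W_n+o_P(1).$$
2. *If (P) holds for all $M$, there is a sequence $\bar L_n\to\infty$ such that, for every deterministic $L_n\to\infty$ with $L_n\le\bar L_n$,*
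$$\big\|\Gamma_{n,L_n}-\mathcal N(W_n,\tilde J^{-1})\big\|_{TV}=o_P(1).$$

The expansion in part 1 is the standard characterization of a regular efficient estimator, and is the one used in [1, §2.2].

## 2. Earlier work and what is new

This is the main theorem (Theorem 1) of Gassiat, Rousseau and Vernet [1], together with their remark on slower sequences. They also assume that the densities are continuous, that the ratios $f_{jc}/f_{lc}$ are bounded, and that the partitions are nested. Bounded ratios imply $\kappa<\infty$. Section 6 compares the conventions on labels. The cross-validation inequality of [1] is a separate result and is not treated here.

I know of no other proof of the theorem. Moss and Rousseau [2] extend the approach of [1] to hidden Markov models with an invertible transition matrix, by arguments they describe as significantly more complex. Du Roy de Chaumaray, Levine and Marbac [3] work in the mixture model and draw on the analysis of the scores in [1].

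The proof below replaces each model-specific step of [1].

| Step | In [1] | Here |
|---|---|---|
| Identifiability | Kruskal's theorem, through [4] | One $k\times k$ matrix equation |
| Invertible information | Spectral estimators [5], a locally uniform risk bound, and a minimax lower bound | Pair the score with explicit test functions |
| Monotonicity of information | Reparametrization and a matrix computation | Not needed |
| Convergence of efficient scores | A Cauchy argument for projections on varying tangent spaces, then two inclusions to identify the limit | One explicit bounded projection |

The new idea is to study the orthogonal complements of the tangent spaces. In model $M$ the complement is exactly $V\cap H_M$, and there is an explicit projection onto $V$ that preserves $H_M$ and is bounded uniformly in $M$. This also avoids an inclusion between tangent spaces that is used in [1] but fails in general (Section 6).

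The same argument removes continuity and nestedness, and gives the error bound (5). It also allows unbounded ratios, such as those of Gaussian location families transported to $[0,1]$. As in [1], no explicit rate for $\bar M_n$ is obtained.

Several ingredients are known.

- The exactness of the binned model and the slow diagonal choice of $M_n$ come from [1].
- Dual functions like those in Lemma 1 are used to construct influence functions in latent variable models in [6, 7, 8].
- The identifiability argument is simultaneous diagonalization, usually credited to Jennrich; see [5].
- Correcting an approximation by a bounded right inverse of the constraints is standard for mixed finite elements [9].
- Lemma 4 is classical parametric theory; compare [10, Theorems 5.39 and 10.1], which [1] cites. We prove it for completeness.

## 3. One identity

For $\phi\in H$ define
$$(T_{jc}\phi)(x_c)=\int\phi(x)\prod_{d\ne c}P_{jd}(dx_d)-P_j\phi .$$
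This is the centred conditional expectation of $\phi$ given $x_c$ under $P_j$. It is a step function when $\phi\in H_M$. For centred $h\in L^2(P_{jc})$, Fubini's theorem gives $\langle r_jh(x_c),\phi\rangle=P_{jc}[h\,T_{jc}\phi]$. Since we may take $h=T_{jc}\phi$,
$$V=\{\phi\in H:\ T_{jc}\phi=0\text{ for all }j,c\}.\tag{1}$$

Each $T_{jc}$ is a bounded operator on $H$. Take $c=1$, say. For every $l$, Cauchy–Schwarz gives
$$\Big(\int\phi\,f_{j2}f_{j3}\,dx_2dx_3\Big)^2\le\kappa^2\int\phi^2f_{l2}f_{l3}\,dx_2dx_3 .$$
Multiply by $\theta_l^\star f_{l1}(x_1)$, integrate, and sum over $l$. Together with $|P_j\phi|\le\|\phi\|/\theta_j^\star$, this yields
$$\|T_{jc}\|\le\tau:=\kappa+\max_l 1/\theta_l^\star .$$

**Lemma 1 (dual functions).** *There are $M_0$ and $\beta$ such that, for every $M\ge M_0$, there are step functions $u_{jc}$ with $|u_{jc}|\le\beta$ and $P_{lc}u_{jc}=\delta_{lj}$.*

*Proof.* Fix $c$. The map $v\mapsto(P_{lc}v)_l$ from $C[0,1]$ to $\mathbb R^k$ is onto, because a vector orthogonal to its range is a linear relation among the $P_{lc}$. Choose continuous $v_j$ with $P_{lc}v_j=\delta_{lj}$. By (H3) there are step functions $v_j^M\to v_j$ uniformly. The matrix $G=(P_{lc}v_j^M)_{l,j}$ tends to the identity, so $u_{jc}=\sum_iv_i^M(G^{-1})_{ij}$ works for large $M$. ∎

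From now on $M\ge M_0$. Put
$$w_{jc}(x)=\prod_{d\ne c}u_{jd}(x_d).$$

**Lemma 2 (the identity).** *If $h$ is a step function with $P_{jc}h=0$, then*
$$T_{ld}\big[h(x_c)\,w_{jc}\big]=\begin{cases}h&\text{if }(l,d)=(j,c),\\0&\text{otherwise.}\end{cases}\tag{2}$$

*Proof.* The function $h(x_c)w_{jc}$ has one factor in each variable. Integrate out, under $P_l$, the two variables other than $x_d$.

- If $l\ne j$, at least one integrated factor is a dual function with index $j$, so its integral is $0$.
- If $l=j$ and $d\ne c$, one integrated factor is $h$, whose integral is $0$.
- If $(l,d)=(j,c)$, both integrals equal $1$, and $h$ remains.

In each case the result is already centred. ∎

## 4. The histogram models

A direction at $\eta^\star$ is given by $a\in\mathbb R^{k-1}$ and step functions $h_{jc}$ with $P_{jc}h_{jc}=0$. It moves the weights to $\theta^\star+\varepsilon a$, and the bin masses to those of $(1+\varepsilon h_{jc})f_{jc}$. All true bin masses are positive, so every direction arises from exactly one pair $(a,h)$.

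The corresponding score $s_{a,h}\in H_M$ is the logarithmic derivative of the cell probabilities at $\varepsilon=0$. For $\phi\in H_M$, therefore, $\langle s_{a,h},\phi\rangle$ is the derivative of the expectation of $\phi$. The product rule gives
$$\langle s_{a,h},\phi\rangle=\langle a^TS,\phi\rangle+\sum_{j,c}\theta_j^\star\,P_{jc}[h_{jc}\,T_{jc}\phi]\qquad(\phi\in H_M).\tag{3}$$

Let $J_M$ be the Fisher information of model $M$ at $\eta^\star$. Its efficient score $\tilde\psi_M$ is the score for $\theta$ minus its projection on the nuisance scores $s_{0,h}$. Its efficient information $\tilde J_M=P[\tilde\psi_M\tilde\psi_M^T]$ is the corresponding Schur complement in $J_M$.

**Proposition 3.**

*(a) If $p_\eta=p_{\eta^\star}$, then $\eta=\sigma\eta^\star$ for some permutation $\sigma$.*

*(b) $J_M$ is positive definite, and hence so is $\tilde J_M$.*

*(c) As $M\to\infty$, $\tilde\psi_M\to\tilde\psi$ in $L^2(P)$ and $\tilde J_M\to\tilde J$. The matrix $\tilde J$ is positive definite.*

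*Proof of (a).* Let $Q_{lc}$ be the histogram law with masses $\omega_{lc}$, and let $h$ be a step function. Equating the two expectations of $u_{i1}(x_1)u_{j2}(x_2)h(x_3)$, for all $i,j\le k$, gives
$$A\,\operatorname{diag}(Q_{l3}h)\,B=\operatorname{diag}(P_{j3}h),\qquad A_{il}=\theta_l\,Q_{l1}u_{i1},\quad B_{lj}=Q_{l2}u_{j2}/\theta_j^\star .$$
Taking $h=1$ shows that $B=A^{-1}$. Hence $A_{jl}(Q_{l3}h-P_{j3}h)=0$ for all $j,l,h$.

Every row of $A$ has a nonzero entry, so every $\omega_{j3}^\star$ occurs among the $\omega_{l3}$. The $k$ vectors $\omega^\star_{j3}$ are distinct by Lemma 1. After a permutation, therefore, $\omega_{j3}=\omega_{j3}^\star$ for all $j$. The expectation of $h(x_c)u_{j3}(x_3)$, for $c=1,2$, now gives $\theta_jQ_{jc}h=\theta_j^\star P_{jc}h$. Thus $\eta=\eta^\star$.

*Proof of (b).* Suppose that $s_{a,h}=0$. We show that $(a,h)=0$. Take $\phi=h_{jc}(x_c)w_{jc}$ in (3). We have $P_l\phi=0$ for every $l$, so the first term vanishes. By (2), what remains is $\theta_j^\star P_{jc}h_{jc}^2=0$. Hence all $h_{jc}$ vanish. Taking $\phi=u_{j1}(x_1)$ for $j<k$ then gives $a_j=0$.

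*Proof of (c).* By (3), a function $\phi\in H_M$ is orthogonal to all $s_{0,h}$ exactly when all $T_{jc}\phi$ vanish; for necessity, take $h_{jc}=T_{jc}\phi$. By (1), the orthogonal complement of the nuisance scores in $H_M$ is thus $V\cap H_M$. Also by (3), $s_{a,0}-a^TS$ is orthogonal to $H_M$. So $\tilde\psi_M$ is the orthogonal projection of $S$ on $V\cap H_M$. Since this space lies in $V$,
$$\tilde\psi_M\text{ is the orthogonal projection of }\tilde\psi\text{ on }V\cap H_M.\tag{4}$$

Define an operator on $H$ by
$$R\phi=\phi-\sum_{j,c}(T_{jc}\phi)(x_c)\,w_{jc}.$$
By (1), $R$ fixes every element of $V$. By (2), it maps $H_M$ into $V\cap H_M$. Its norm is at most $C=1+3k\beta^2\tau$, which does not depend on $M$. So for each coordinate $i$ and each $\phi\in H_M$,
$$\|\tilde\psi_i-\tilde\psi_{M,i}\|\le\|\tilde\psi_i-R\phi\|=\|R(\tilde\psi_i-\phi)\|\le C\,\|\tilde\psi_i-\phi\|.\tag{5}$$

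Continuous functions are dense in $H$, and by (H3) each is approximated uniformly by elements of $H_M$ as $M\to\infty$. The infimum of the right side over $\phi\in H_M$ therefore tends to $0$. This proves both convergences. Finally, (4) gives $\tilde J\ge\tilde J_M$, and $\tilde J_M$ is positive definite by (b). ∎

## 5. Proof of the theorem

Only parametric theory and a diagonal argument remain.

**Lemma 4 (multinomial models).** *Let $K\subset\mathbb R^q$ be compact, with $\eta^\star$ in its interior. Let $p_\eta$, $\eta\in K$, be probability vectors on a finite set, polynomial in $\eta$. Suppose that $p=p_{\eta^\star}$ has positive entries, that $p_\eta\ne p$ for $\eta\ne\eta^\star$, and that the score $s$ at $\eta^\star$ has invertible covariance $J$. For i.i.d. $Y_i\sim p$, put $\Delta_n=J^{-1}n^{-1/2}\sum_{i\le n}s(Y_i)$.*

*Then every maximum likelihood estimator satisfies $\sqrt n(\hat\eta-\eta^\star)=\Delta_n+o_P(1)$. If the prior has a density $\pi$ near $\eta^\star$ that is continuous and positive at $\eta^\star$, the posterior law of $\sqrt n(\eta-\eta^\star)$ is within $o_P(1)$ of $\mathcal N(\Delta_n,J^{-1})$ in total variation.*

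*Proof.* Let $\hat p$ be the vector of empirical frequencies, and let $Z_n=\sqrt n(\hat p-p)$. Since $E|Z_n|^2\le1$, this sequence is tight. By compactness, it suffices to show that both errors tend to $0$ along any deterministic sequence of samples whose sizes tend to infinity and for which $Z_n$ converges. Along such a sequence, $\Delta_n=J^{-1}\sum_yZ_n(y)s(y)$ has a limit $\Delta$.

Write $\eta=\eta^\star+t/\sqrt n$ and $\xi=p_\eta/p-1$. Since $\sum_yp\,\xi=0$, the log-likelihood ratio is
$$\Lambda_n(t)=\sqrt n\sum_yZ_n\,\xi-n\sum_y\hat p\,\big(\xi-\log(1+\xi)\big).$$
Set $\Lambda_n(t)=-\infty$ when $\eta\notin K$. As $\sqrt n\,\xi\to t^Ts$ uniformly on bounded sets of $t$, Taylor's formula gives, uniformly on such sets,
$$\Lambda_n(t)\to\Lambda(t)=t^TJ\Delta-\tfrac12t^TJt .\tag{6}$$

On $K$, the norm $|\xi|$ lies between two positive multiples of $|\eta-\eta^\star|$. Near $\eta^\star$ this holds because $J$ is invertible, and elsewhere by compactness and identifiability. Also, $x-\log(1+x)$ is at least a positive multiple of $x^2$ on bounded subsets of $[-1,\infty)$, and eventually $\hat p\ge p/2$. So there are $C',\gamma>0$ such that, for large $n$ and all $t$,
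$$\Lambda_n(t)\le C'|t|-\gamma|t|^2 .\tag{7}$$
Since $\Lambda_n(0)=0$, the maximizers of $\Lambda_n$ are bounded by (7). By (6) they converge to $\Delta$, the unique maximizer of $\Lambda$. This proves the first claim.

Choose a ball $U\subset K$ around $\eta^\star$ on which $\pi$ is bounded. The posterior is proportional to the prior multiplied by $n^{q/2}e^{\Lambda_n}$. By (7), the mass of this measure outside $U$ is exponentially small. Its part on $U$ has density
$$e^{\Lambda_n(t)}\,(\pi\mathbf 1_U)(\eta^\star+t/\sqrt n)$$
in the variable $t$. By (6), (7) and dominated convergence, this tends in $L^1$ to $\pi(\eta^\star)e^{\Lambda(t)}$. After normalization, the posterior thus converges in total variation to $\mathcal N(\Delta,J^{-1})$. So does $\mathcal N(\Delta_n,J^{-1})$. ∎

**A fixed partition.** Fix $M\ge M_0$. Relabelling maps the parameter space into its compact subset
$$K=\{\eta:\ |\eta-\eta^\star|\le|\sigma\eta-\eta^\star|\text{ for all }\sigma\}.$$
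The points $\sigma\eta^\star$ are distinct, so the inequalities with $\sigma\ne\mathrm{id}$ are strict near $\eta^\star$. Thus $\eta^\star$ is interior to $K$, and no other $\sigma\eta^\star$ belongs to $K$. By Proposition 3(a) and (b), Lemma 4 applies on $K$.

The likelihood is invariant under permutations. Hence the relabelled estimator maximizes it over $K$, and the relabelled posterior is the posterior for the relabelled prior. Each $\sigma$ is an affine map of finite order, so it preserves volume. The relabelled prior therefore has density $\sum_\sigma\pi(\sigma\eta)$ near $\eta^\star$, where $\pi$ is the density in (P). This sum is continuous and positive at $\eta^\star$.

By block inversion, the $\theta$-block of $J_M^{-1}$ is $\tilde J_M^{-1}$, and the $\theta$-part of $\Delta_n$ is
$$W_{n,M}=\frac{\tilde J_M^{-1}}{\sqrt n}\sum_{i=1}^n\tilde\psi_M(X_i).$$
Taking $\theta$-marginals in Lemma 4 gives, as $n\to\infty$,
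$$\sqrt n(\hat\theta_{n,M}-\theta^\star)=W_{n,M}+o_P(1),\qquad\big\|\Gamma_{n,M}-\mathcal N(W_{n,M},\tilde J_M^{-1})\big\|_{TV}=o_P(1).\tag{8}$$
Only the second statement uses (P).

**Refining the partition.** Both $\tilde\psi$ and $\tilde\psi_M$ are centred, since $PS=0$ and $1\in V\cap H_M$. Therefore
$$E|W_{n,M}-W_n|^2=P\big|\tilde J_M^{-1}\tilde\psi_M-\tilde J^{-1}\tilde\psi\big|^2 .$$
This does not depend on $n$, and it tends to $0$ as $M\to\infty$ by Proposition 3(c). Moreover,
$$\big\|\mathcal N(W_{n,M},\tilde J_M^{-1})-\mathcal N(W_n,\tilde J^{-1})\big\|_{TV}\le\big|\tilde J^{1/2}(W_{n,M}-W_n)\big|+\big\|\mathcal N(0,\tilde J_M^{-1})-\mathcal N(0,\tilde J^{-1})\big\|_{TV},$$
and the last term tends to $0$ by Scheffé's lemma.

Let $D_{n,M}$ be either of the two errors in the theorem:
$$\big|\sqrt n(\hat\theta_{n,M}-\theta^\star)-W_n\big|\qquad\text{or}\qquad\big\|\Gamma_{n,M}-\mathcal N(W_n,\tilde J^{-1})\big\|_{TV}.$$
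By (8) and the bounds just given,
$$e_M:=\limsup_{n\to\infty}E\min(1,D_{n,M})\longrightarrow0\qquad(M\to\infty).$$
Choose strictly increasing integers $n_M$ such that $E\min(1,D_{n,M})\le e_M+1/M$ for all $n\ge n_M$. For large $n$ put $\bar M_n=\max\{M:n_M\le n\}$, which tends to infinity. If $M_n\to\infty$ and $M_n\le\bar M_n$, then eventually $n\ge n_{M_n}$, so
$$E\min(1,D_{n,M_n})\le e_{M_n}+1/M_n\to0 .$$
The first choice of $D_{n,M}$ gives part 1 of the theorem, and the second gives part 2. ∎

## 6. Remarks on the original formulation

These remarks are not used in the proof.

**The prior.** In [1] the prior density is positive and continuous at the true parameter. That parameter is defined only up to labelling, and we read the hypothesis as applying to each labelling, which implies (P). Some condition at each labelling is necessary, since an atom at any $\sigma\eta^\star$ would asymptotically take all the posterior mass. If the hypothesis is imposed at one labelling only, the same proof gives part 2 for the posterior conditioned on $K$.

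**Label switching.** For a Borel set $A$ of weight vectors, let $\bar A$ be the union of its images under all permutations. Put $G_n=\mathcal N(\theta^\star+W_n/\sqrt n,\tilde J^{-1}/n)$. The Bayesian conclusion of [1] is phrased through the posterior mass of $\bar A$. Relabelling does not change this mass, so part 2 gives
$$\sup_A\big|\Pi_{L_n}(\theta\in\bar A\mid X_1,\dots,X_n)-G_n(\bar A)\big|=o_P(1).$$
The formal definition in [1] has $G_n(A)$ in place of $G_n(\bar A)$. That version follows when the true weights are distinct and the vectors in $A$ are ordered like $\theta^\star$, because $G_n$ concentrates on such vectors. It cannot be meant for unrestricted $A$: for both $A=\{\theta_1\le\theta_2\}$ and $A=\{\theta_1\ge\theta_2\}$, the set $\bar A$ is the whole simplex.

**The tangent spaces are not nested.** The proof of Lemma 1 in the arXiv version of [1] uses that the nuisance scores for a partition remain nuisance scores for a refinement. This can fail at arbitrarily fine levels.

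Take $k=2$, equal weights, $f_{1c}=1$ and $f_{2c}(x)=x+\frac12$, with regular partitions and $M\ge4$. Let $v$ equal $1,-1,-1,1$ on the first four bins of $\mathcal I_{2M}$, and $0$ elsewhere. Then $P_{1c}v=P_{2c}v=0$. Hence
$$\phi=v(x_1)v(x_2)\mathbf 1_{[0,1/M)}(x_3)$$
lies in $V\cap H_{2M}$, and is orthogonal to every nuisance score of model $2M$.

For $s\in H_M$, the product $\langle s,\phi\rangle$ is a fixed nonzero multiple of
$$s(1,1,1)-s(1,2,1)-s(2,1,1)+s(2,2,1).$$
The nuisance score of model $M$ in the direction $h_{13}$ is $s(m)=h_{13}(m_3)/(1+b_{m_1}b_{m_2}b_{m_3})$, where $b_m$ is the average of $x+\frac12$ on bin $m$. Here $b_1<b_2<1$, and $y\mapsto1/(1+e^y)$ is strictly concave for $y<0$. So $\langle s,\phi\rangle\ne0$ whenever $h_{13}(1)\ne0$, and $s$ is then not a nuisance score of model $2M$.

The spaces that do increase under refinement are the complements $V\cap H_M$. With (4), this gives at once the monotonicity of $\tilde J_M$ stated in [1, Proposition 2].
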